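# A helix move and the failure of additivity of unknotting number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranowski, Kabkov and Tubbenhauer showed that one crossing change can be saved when the trefoil is added to certain two-bridge knots. We show that $k$ changes can be saved when $T(2,4k+1)$ is added to a suitable two-bridge knot. We extend their theorem from the trefoil to infinitely many knots of unknotting number one. For the trefoil itself we find infinitely many prime knots $J$ with $u(3_1\#J)=u(J)=3$. No proof uses a computer.

## 1. Known results and new results

Call $u(K)+u(J)-u(K\#J)$ the *saving* of the pair $K,J$. The knots are *partners* if it is positive. The best previous results are these.

- Brittenham and Hermiller proved $u(7_1\#\overline{7_1})\le5$, and obtained large savings from connected sums of many such examples [BH1]. They then found the partners $4_1,9_{10}$ and $5_1,8_2$, and conjectured that every nontrivial knot has a partner [BH2].
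- Dranowski, Kabkov and Tubbenhauer found infinitely many $J$ with $u(4_1\#J)=u(J)=3$ [DKT1].
- The same authors found infinitely many two-bridge knots $P_m$ with $2\le u(3_1\#P_m)\le3=u(P_m)$. They deduced a saving of at least one for every nontrivial torus knot [DKT2].

These examples originate in computer searches. A knot inherits the partners of any knot in one of its minimal unknotting sequences, but this gives nothing new for knots of unknotting number one. To my knowledge, $3_1$ and $4_1$ were the only such knots known to have partners. I also know of no earlier saving greater than one for a knot $T(2,q)$, or for a pair of two-bridge knots.

**Theorem A.** For every $k\ge1$ there are infinitely many two-bridge knots $J$ with $u(J)=2k$ and
$$u\big(T(2,4k+1)\#J\big)\le 3k .$$
Since $u(T(2,4k+1))=2k$, the saving is at least $k$.

**Corollary.**

1. Every torus knot $T(p,q)$ with $2\le p<q$ has a saving of at least $\lfloor (q-1)/4\rfloor$ with infinitely many two-bridge knots.
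2. For every $k\geq 1$ there is a two-bridge knot $K$ with $u(K)=3k$ and $u(K\#\overline K)\le5k$.

For $a\in\mathbb Z$, let $K_a$ be the two-bridge knot with fraction $(8a-3)/(3a-1)$. These knots are distinct and have unknotting number one. The knot $K_0$ is the trefoil and $K_1$ is the figure-eight.

**Theorem B.** Let $a\notin\{-2,0,1,2,3\}$. There are infinitely many two-bridge knots $J$ with
$$u(K_a\#J)\le 3=u(J).$$
For $a\ge4$ they satisfy $u(K_a\#J)=3$.

The first new cases are $6_2$, $8_{11}$, $8_{13}$, $9_{12}$ and $9_{14}$. Together with the known cases $a=0,1$, this gives partners for every $K_a$ except possibly $6_3$, $7_6$ and $7_7$.

**Theorem C.** There are infinitely many prime knots $J$ with $u(3_1\#J)=u(J)=3$.

The knots in Theorem C are modifications of the $P_m$ and are not two-bridge. I do not determine $u(3_1\#P_m)$ itself, and the conjecture of [BH2] remains open.

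The main tool is the helix move of Section 3, which I found by analysing the diagrams for $5_1\#8_2$ in [BH2]. The lower bounds in Theorems B and C combine the theorems of Owens and Donaldson, using the coordinate-block method of [DKT1, DKT2].

## 2. Conventions

### Rational tangles

Write $[r]$ for the rational tangle of fraction $r\in\mathbb Q\cup\{\infty\}$. For an integer $j$, the tangle $[j]$ is a horizontal twist and $[1/j]$ is a vertical twist. The sum $+$ joins tangles side by side. The closure $N$ joins the two top ends and the two bottom ends, while $D$ joins the two left ends and the two right ends.

We use these standard facts (see [KL]).

- A half-turn about any coordinate axis preserves $[r]$. A quarter-turn in the page gives $[-1/r]$.
- Reflection in the horizontal plane perpendicular to the page gives $[-r]$.
- Reflection in a plane perpendicular to the page through two opposite ends gives $[1/r]$.
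- $N([p/q]+[p'/q'])$ is the unknot if $|pq'+p'q|=1$.

### Two-bridge knots

Put $\langle c_1,\dots,c_\ell\rangle=c_1-1/\langle c_2,\dots,c_\ell\rangle$. Let $B(r)=D([1/r])$, and write $B(c_1,\dots,c_\ell)$ when $r=\langle c_1,\dots,c_\ell\rangle$. Negating all entries gives the mirror image. The symbol $c^{[j]}$ stands for $j$ copies of $c$. We use two rules.

**(R)** An entry $\pm t$ with $t\ge1$ may be replaced by $(\mp2)^{[t-1]}$, if $\mp1$ is added to each of its neighbours. This does not change the link.

**(X)** One crossing change replaces adjacent entries $b,c$ by $b-2,c-2$. To see this, rewrite them as $b-1,-1,c-1$ and switch the middle crossing.

Let $\Sigma$ denote the double branched cover. Mirroring all knots at once affects none of our statements, so we may assume that $\Sigma(B(c_1,\dots,c_\ell))$ is the oriented boundary of the linear plumbing with weights $c_i$.

If all $c_i$ are even, the knot bounds a plumbing of twisted annuli whose symmetrized Seifert matrix is the plumbing matrix. If they are also nonzero, the signature is $\sigma=\sum\operatorname{sign}c_i$. Recall that $u\ge|\sigma|/2$.

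### Three-braids with boxes

Read braids from bottom to top. Let $s_i^x$ be the tangle $[1/x]$ placed in a box on strands $i,i+1$. For integral $x$ this is a power of the braid generator $s_i$, and $s_i^xs_i^j=s_i^{x+j}$ for $j\in\mathbb Z$. Sliding a strand across a box gives
$$s_1s_2\,s_1^x=s_2^x\,s_1s_2,\qquad s_1^x\,s_2s_1=s_2s_1\,s_2^x. \tag{1}$$

The full twist $\Theta=s_1^2\,s_2s_1^2s_2=s_2^2\,s_1s_2^2s_1$ commutes with every box. Its second expression shows that
$$\Theta\ \text{ and }\ s_2^2s_1^2\ \text{ differ by one crossing change.} \tag{2}$$

**Lemma 1.** If $1/c\in\mathbb Z$, the closure of $s_1^as_2^bs_1^cs_2^d$ is
$$N\Big(\Big[\frac1b\Big]+\Big[\frac1d\Big]+\Big[\frac{-1}{1/a+1/c}\Big]\Big).$$
The same holds with $s_1$ and $s_2$ exchanged.

*Proof.* Draw the diagram on $S^2$. The third strand joins the boxes $b$ and $d$ twice, so together they form $S=[1/b]+[1/d]$. The boxes $a$ and $c$ lie below and above $S$, each rotated by a quarter-turn, and are joined to each other by the first strand.

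The link is therefore the closure of the two-strand vertical stack $s^{-1/a}\,S\,s^{-1/c}$. The two outer boxes merge into $s^{-1/a-1/c}$. Swinging this box round to the side of $S$ gives the formula. ∎

## 3. The helix move

Consider the Montesinos link
$$M(a,b,c)=N\big([1/a]+[1/b]+[1/c]+[-1]\big).$$
It is symmetric in $a,b,c$, and $M(a,b,0)=B(a)\#B(b)$.

**Theorem 2.** Let $k\ge1$ and $n=2k+1$. For all $q,x,y\in\mathbb Q\cup\{\infty\}$, at most $3k$ crossing changes turn
$$M(q-2k,\;x+n,\;y+n)$$
into the mirror image of
$$M(-q-2k,\;1/x+n,\;1/y+n).$$

*Proof.* Let $L(q,x,y)$ be the closure of
$$s_1s_2\,(s_2s_1^2s_2)^k\;s_1^q\,s_2^y\,s_1^x .$$

**Step 1: $k$ changes turn $L(q,x,y)$ into $M(q-2k,x+n,y+n)$.**

Since $(s_2s_1^2s_2)^k=\Theta^ks_1^{-2k}$, the word equals
$$s_1s_2\,s_1^{q-2k}\,s_2^y\,\Theta^k\,s_1^x .$$
By (2) and the centrality of $\Theta$, one change turns $\Theta^j$ into $s_2^2\Theta^{j-1}s_1^2$. After $k$ changes we have, using (1),
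$$s_1s_2\,s_1^{q-2k}s_2^{y+2k}s_1^{x+2k}=s_2^{q-2k}\,s_1\,s_2^{y+n}\,s_1^{x+2k}.$$
By Lemma 1, the closure is the Montesinos link with fractions
$$\frac1{q-2k},\qquad\frac1{y+n},\qquad-\frac{x+2k}{x+n}=\frac1{x+n}-1 .$$

**Step 2: $k$ changes turn $L(q,x,y)$ into the mirror image of $L(-q,1/x,1/y)$.**

Call the three boxes $Q,X,Y$. Six arcs join them.

- Two arcs join the left corners of $Q$ to two opposite corners of $X$.
- Two arcs join the right corners of $Q$ to two opposite corners of $Y$.
- An arc $e'$ joins the top left corner of $Y$ to the bottom right corner of $X$.
- An arc $e$ joins the top left corner of $X$ to the bottom right corner of $Y$.

The arc $e$ is the left strand at the start of the word. In the factor $s_1s_2(s_2s_1^2s_2)^k$ it makes $k+\frac12$ turns of a rising helix around the two lower legs of $Q$. There are no other crossings outside the boxes.

Redraw the diagram on $S^2$ with $Q$ upright in the middle. Rotate $X$ and $Y$ in the page so that their ends point north, south, east and west, and let $e'$ pass through infinity. Slide the helix up until it surrounds $Q$.

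```
         .--------.     .--------.
         |         \   /         |
 e' ---- X -- e ~~~( Q )~~~ e -- Y ---- e'
         |         /   \         |
         '--------'     '--------'
```

Let $\rho$ be reflection in the horizontal plane through the centres of the boxes, perpendicular to the page. It preserves the union of the five arcs other than $e$. It replaces $q$ by $-q$. The plane contains two opposite ends of each of $X$ and $Y$, so $\rho$ replaces $x,y$ by $1/x,1/y$.

Hence $\rho(L(-q,1/x,1/y))$ is exactly $L(q,x,y)$ with the rising helix $e$ replaced by the falling helix $\rho(e)$.

Now look at $e$ from above. Arrange that it spirals steadily inwards during its $k+\frac12$ turns and then leaves radially towards $Y$. This projection has exactly $k$ crossings, where the radial segment passes over the spiral. The arc $\rho(e)$ has the same projection with these $k$ crossings switched.

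Both arcs lie in the product of a horizontal region with a vertical interval, and this product misses the rest of the link. So $k$ crossing changes turn $e$ into $\rho(e)$, which proves Step 2.

To finish, apply Step 1 backwards, then Step 2, then the mirror image of Step 1 for $(-q,1/x,1/y)$. ∎

**Proposition 3.** Let $n=2k+1$ with $k\geq1$, and let $m$ and $a\ne0$ be integers. Then

1. $u\big(B(-4k-1)\,\#\,B(n,2n,n,m)\big)\le3k$;
2. $u\big(B(3,3,a)\,\#\,B(-4,1-a,3,3,m)\big)\le3$.

*Proof.* Take $y=-n$ in Theorem 2. The first link is then $B(q-2k)\#B(x+n)$, and $1/y+n=(n^2-1)/n$. Put
$$w=\langle n,n,m\rangle=\frac{m(n^2-1)-n}{mn-1},\qquad O=N\Big(\Big[-\frac1w\Big]+\Big[\frac n{n^2-1}\Big]\Big).$$
Then $O$ is the unknot, because
$$n\big(m(n^2-1)-n\big)-(mn-1)(n^2-1)=-1.$$

For part 1, take $q=-2k-1$ and $1/x=-\langle2n,n,m\rangle$. The first link is the stated sum. Since $-q-2k=1$ and $1/x+n=-w$, the second Montesinos link is $O$.

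For part 2, take $k=1$, $1/x=-\langle3,a\rangle$ and $q-2=\langle-4,1-a,3,3,m\rangle$. The first link is the stated sum. We have
$$\frac1{1/x+3}=a,\qquad\frac1{-q-2}=1-a-\frac1w .$$
The integer twists $a$, $1-a$ and $-1$ cancel, so the second Montesinos link is again $O$. ∎

The case $k=1$, $m=0$ of part 1 is the example $5_1\#8_2$ of [BH2].

## 4. Proof of Theorem A and its corollary

Let $n=2k+1$ and $J=B(n,2n,n,m)$, with $m$ odd and negative. The determinant of $J$ is $|m|(2n^3-2n)+2n^2-1$, so these knots are distinct.

Apply (X) $k$ times to the first two entries and $k$ times to the second and third. This gives the unknot $B(1,2,1,m)$, so $u(J)\le2k$.

Applying (R) to both entries $n$ gives the even expansion
$$J=B\big((-2)^{[2k]},\,4k,\,(-2)^{[2k]},\,m-1\big).$$
Thus $\sigma(J)=-4k$ and $u(J)=2k$. Since $B(-4k-1)$ is $T(2,4k+1)$ up to mirror image, Proposition 3(1) proves Theorem A. ∎

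For part 1 of the corollary put $k=\lfloor(q-1)/4\rfloor$, and assume $k\ge1$. Feller proved that $T(p',q')$ lies in a minimal unknotting sequence of $T(p,q)$ whenever $p'\le p$ and $q'\le q$ [Fe]. Follow such a sequence as far as $T(2,4k+1)$, and then apply Theorem A.

For part 2 take
$$K=B(n,3n-1)=B\big(n-1,(-2)^{[3n-2]}\big),$$
which has signature $-6k$. Applying (X) $k$ times gives $B(1,2n)=B(4k+1)$, so $u(K)=3k$. Alternatively, $k$ changes in the second twist box give $B(n,2n)=B(n,2n,n,0)$.

Thus $2k$ changes turn $\overline K\#K$ into $B(-4k-1)\#B(n,2n,n,0)$. A further $3k$ changes unknot it. ∎

## 5. Proof of Theorem B

### The lattice obstruction

The *norm* of a vector means its square. A *root* is a vector of norm 2.

**Lemma 4.** Suppose that a knot $H$ can be unknotted by two crossing changes, exactly $\sigma(H)/2$ of them at negative crossings. This sign condition is automatic if $\sigma(H)=4$.

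Suppose also that $\Sigma(\overline H)$ is integrally homology cobordant to the boundary of a boundary sum of linear plumbings with all weights at least 2. Let $G$ be the lattice of these plumbings and $r$ its rank.

Then $G\oplus(2)\oplus(2)$ embeds in $\mathbb Z^{r+4}$, with its $r+2$ basis vectors linearly independent modulo 2.

*Proof.* By [Ow, Theorem 3 and Lemma 2.2], $\Sigma(H)$ bounds a simply connected positive definite 4-manifold $W$ with $b_2=4$. Its form has a basis containing two orthogonal roots.

Glue $W$, the cobordism and the plumbings. The result is closed and positive definite, so its form is $\mathbb Z^{r+4}$ by Donaldson's theorem [Do]. The sublattice $G\oplus H_2(W)$ has index $\det H$, which is odd. ∎

Take adjacent plumbing vertices to have product $-1$. Each root is supported on two coordinates. By independence modulo 2, the supports of the basis roots are the edges of a forest.

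A maximal run of $h-1$ consecutive roots therefore has the form $e_1-e_2,\dots,e_{h-1}-e_h$, after relabelling and changing signs. Call these $h$ coordinates a *block*. Different runs have disjoint blocks. The two extra roots give two blocks of size 2. Coordinates in no block are *free*.

We use three observations about the remaining basis vectors.

- Such a vector is constant on a block unless it is adjacent to the corresponding run.
- If it is adjacent to the first or last root of the run, its restriction to the block is $(t-1,t,\dots,t)$ or $(t,\dots,t,t+1)$, respectively. This has norm 1 or at least $h-1$, and its coordinate sum is $\pm1$ modulo $h$.
- Any vector of norm 3 that is constant on all blocks has one of three types of support:
  - (i) a block of size 3;
  - (ii) a block of size 2 and one free coordinate;
  - (iii) three free coordinates.

### Upper bounds

We have $K_a=B(3,3,a)$. Its determinant $|8a-3|$ is at least 3 and determines $a$. One move (X) gives the unknot $B(1,1,a)$, so $u(K_a)=1$.

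Let $J=B(-4,1-a,3,3,m)$. Two changes in the first box and one move (X) give the unknot $B(0,1-a,1,1,m)$. So $u(J)\le3$. Proposition 3(2) gives $u(K_a\#J)\le3$.

Up to sign, $\det J$ is an affine function of $m$ with slope $32a-28\ne0$. Hence infinitely many values of $m$ give infinitely many knots.

### Lower bounds for $a\ge4$

Put $b=a-1\ge3$ and $m=-c$, where $c\ge6$ and $c\equiv a\pmod 2$. Rule (R) gives these even expansions.

| | $J$ | $K_a$ |
|---|---|---|
| $a$ even | $B(-4,-a,-2,-2,2,-c)$ | $B(-2,-2,2,a)$ |
| $a$ odd | $B(-4,-b,2,-2,-2,-c-1)$ | $B(2,-2,-2,a-1)$ |

So $\sigma(J)=\sigma(K_a\#J)=-4$. Rule (R) also gives
$$J=B\big(2,2,3,2^{[b-2]},4,4,2^{[c-1]}\big).$$

Suppose that $J$ or $K_a\#J$ has unknotting number two, and apply Lemma 4 to its mirror image. The blocks have sizes $3,b-1,c,2,2$. For $J$ there is no free coordinate. For $K_a\#J$ the lattice has the extra summand $(3,3,a)$, and there are three free coordinates.

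In the chain for $J$, let $p$ be the vertex of weight 3 and $v$ the second vertex of weight 4. The vector $v$ has norm 1 on the block of size $c$, and all vertices of weight 3 vanish there. The rest $v'$ of $v$ has norm 3 and is constant on blocks.

The vector $p$ is adjacent to the run of every block of size 3. If $v'$ had type (i), then $p\cdot v\equiv\pm1\pmod3$, whereas $p\cdot v=0$. So $v'$ has type (ii) or (iii). This is impossible without free coordinates, and hence $u(J)=3$.

For $K_a\#J$, let $x,y,z$ be the vertices of $(3,3,a)$. They are constant on blocks. The vectors $x$ and $y$ have different supports and odd product, so neither has type (i).

If both had type (ii), they would share their free coordinate, and then $x\cdot z\equiv y\cdot z\pmod2$. But these products are $0$ and $-1$.

So one of $x,y$ has type (iii). Its product with $v'$ is odd, which contradicts orthogonality to $v$. Hence $u(K_a\#J)=3$.

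### The lower bound for $a=-1$ and $a\le-3$

Put $b=1-a$, so that $b=2$ or $b\ge4$. Take $m\ge8$ with $m\equiv b\pmod2$. By (R),
$$J=\begin{cases}B(2,2,2,b,-2,-2,2,m)& b\text{ even},\\ B(2,2,2,b+1,2,-2,-2,m-1)& b\text{ odd}.\end{cases}$$
So $\sigma(J)=4$. Also
$$\overline J=B\big(5,2^{[b-2]},3,3,3,2^{[m-2]}\big).$$

Suppose $u(J)=2$ and apply Lemma 4. There are blocks of sizes $m-1,2,2$. If $b\ge4$, there are also a block of size $b-1$ and two free coordinates. If $b=2$, there are three free coordinates.

Call the vertices of weights $5,3,3,3$, in order, $p,v_1,v_2,v_3$. On the block of size $m-1$, the vector $v_3$ has norm 1 and the other three vanish.

The rest of $v_3$ has norm 2 and odd product with $v_2$. So it equals $f_1+f_2$ for two free coordinate vectors, after changing signs. Exactly one of these, say $f_1$, occurs in $v_2$. The remaining support of $v_2$ is then a block $E$ of size 2. Let $E'$ be the other block of size 2.

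Since $p\cdot v_3=p\cdot v_2=0$, the $f_1$ and $f_2$ coordinates of $p$ are opposite, and equal up to sign to twice its value on $E$. As $p$ has norm 5, it vanishes on $f_1$, $f_2$ and $E$.

Since $v_1\cdot v_3=0$ and $v_1\cdot v_2=-1$, the $f_1$ and $f_2$ coordinates of $v_1$ are opposite and odd. Thus $v_1=\pm(f_1-f_2)+g$, where $g$ is a unit vector.

- If $b\ge4$, then $g$ is the last coordinate vector of the block of size $b-1$. The equation $p\cdot v_1=0$ forces $p=(-1,0,\dots,0)$ on that block.
- If $b=2$, then $g$ is supported on the third free coordinate, and $p\cdot g=-1$.

In both cases $p$ has norm 1 outside $E'$, and hence norm 4 on $E'$. But a constant vector on $E'$ has norm $2t^2\ne4$. Thus $u(J)=3$, and Theorem B is proved. ∎

## 6. Proof of Theorem C

Let $T=B(3)=B(-2,-2)$. The knots of [DKT2] are
$$P_m=B(-2,3,-5,-3,m)=B(-2,4,2,2,2,2,-2,m).$$
Draw the last twist box horizontally. Let $P(Y)$ be a knot obtained by replacing it with an arbitrary tangle $Y$. When $Y$ is a twist box, the next statement is the upper bound that [DKT2] verifies by computer.

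**Proposition 5.** Three crossing changes turn $T\#P(Y)$ into $D(Y)$.

*Proof.* We write the proof for the twist box. Each step treats that box as a rigid ball and at most turns it over, which does not affect $D(Y)$.

Put $c=-1/\langle-5,-3,m\rangle$. Then $T\#P_m$ is the closure of $s_2^3s_1^3\,s_1^c\,s_1^{1/2}$. One change (2) gives
$$\Theta\,s_2s_1\,s_1^c\,s_1^{1/2}.$$
Move the last box to the front and apply (1). This gives $\Theta\,s_2s_1\,s_2^{1/2}s_1^c$. A second change (2) gives $s_2^3s_1^3\,s_2^{1/2}s_1^c$.

By Lemma 1, its closure is
$$N\big([1/3]+[1/c]+[-3/7]\big)=N\big([1/3]+[1/\langle-3,m\rangle]+[32/7]\big).$$
The third change is (X), which turns $32/7=\langle5,2,-3\rangle$ into $\langle5,0,-5\rangle=0$. The vertical twists $3$ and $-3$ now cancel, leaving the closure $D$ of the last box. ∎

### The knots

Fix $k\ge1$. Start with the weighted chain
$$(-2,4,2,2,2,2,-2,-2),$$
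and call its last vertex $v$. Take $2k$ copies of the chain $(-2,0,2,2)$, and join the vertex of weight 0 in each copy to $v$. Call these copies *branches*.

Plumb twisted annuli along this tree, so that the weights are the diagonal entries of the symmetrized Seifert matrix. Tie a knot $C$ into the annulus at $v$ without changing its self-linking. We take $C$ to be a sum of $k$ trefoils of one chirality, chosen below. Let $J_k$ be the boundary of the resulting surface.

Then $J_k=P(Y)$, where $Y$ contains the twists at $v$, the knot $C$ and the branches. Forming $D(Y)$ cuts the annulus at $v$, and leaves a sum of $2k$ copies of the unknot $B(-2,0,2,2)$. So Proposition 5 gives $u(T\#J_k)\le3$.

Also $u(J_k)\le3$. Indeed, two changes in twist boxes turn $B(-2,3,-5,-3,m)$ into
$$B(0,3,-3,-3,m)=B(-3,-3,m).$$
The reverse of (X) then gives $B(-1,-1,m)$. With $Y$ in the last box, this is $D(Y)$.

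### Their double covers

The weighted tree is a surgery diagram for $\Sigma(J_k)$, with $C\#C^r$ tied into the component $v$ [AK]. Here $C^r$ is the reverse of $C$.

Each branch describes $S^3$ with a Seifert fibration having exceptional fibres of orders 2 and 3, and a meridian of its 0-framed component is a regular fibre. Eliminating a branch therefore ties a trefoil into $v$. It changes the framing by $-1/(0+\frac12-\frac23)=6$.

Choose the trefoils in $C$ to have the opposite chirality to these. Then $\Sigma(J_k)$ is $(m+37/104)$-surgery on a slice knot, where $m=12k-2$. It is therefore integrally homology cobordant to $\Sigma(P_m)$.

Non-integral surgery on a knot gives an irreducible manifold [GL], so $J_k$ is prime. The determinants $104m+37$ distinguish the knots $J_k$.

### Their signatures

Let $|\omega|=1$ and $z=|1-\omega|>0$. For a tree with weights $w_i$, the Levine–Tristram form is congruent to the real form with diagonal entries $zw_i/2$ and an entry 1 for each edge. We eliminate vertices from the leaves towards $v$.

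At $z=2$, the first seven vertices contribute signature 3, each branch contributes 0, and the pivot at $v$ is $m+37/104>0$. So $\sigma(J_k)=4$ and $\sigma(T\#J_k)=2$.

Now take a generic $\omega$ with $z$ slightly larger than 1. The first seven pivots are close to
$$-1,\quad3,\quad\tfrac23,\quad-\tfrac12,\quad3,\quad\tfrac23,\quad-\tfrac52,$$
and contribute 1. Each branch has pivots $-z$, $z$, $z-1/z$, and a fourth pivot that tends to $-\infty$ as $z$ decreases to 1. So each branch contributes 0. The pivot at $v$ is close to $-1+\frac25<0$.

Hence $\sigma_\omega(J_k)=0$. Since $\sigma_\omega(T)=-2$, we get $\sigma_\omega(T\#J_k)=-2$.

Thus $T\#J_k$ has signatures of both signs, so any unknotting must change a crossing of each sign. If either $J_k$ or $T\#J_k$ can be unknotted by two changes, Lemma 4 therefore applies to it.

### The lattices

By (R),
$$\overline{P_m}=B(3,2,2,6,4,2^{[m-1]}),\qquad \overline T=B(2,2).$$
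Let $v_3,v_6,v_4$ be the vertices of weights $3,6,4$. Let $E$ be the block of size 3 for the run between $v_3$ and $v_6$.

Since $m\ge10$, the vectors $v_3$ and $v_6$ vanish on the block of size $m$, and $v_4$ has norm 1 there. The rest $v'$ of $v_4$ has norm 3 and is constant on blocks. Its support is not $E$, because $v_3\cdot v_4=0$.

For $T\#J_k$, the blocks have sizes $m,3,3,2,2$ and there is no free coordinate. So $v'$ is supported on the block belonging to $\overline T$. Then $3$ divides $v_4\cdot v_6=-1$, a contradiction.

For $J_k$ we argue as in [DKT2, §3.1]. The blocks have sizes $m,3,2,2$, and there is one free coordinate $f$. The vector $v'$ has type (ii). Hence the $f$-coordinate of $v_3$ is even and that of $v_6$ is odd.

On $E$, each of $v_3$ and $v_6$ has norm 1, 2 or at least 6. It follows that:

- $v_3$ has norm 1 on $E$ and norm 2 on one block of size 2;
- $v_6$ has norm 1 on $E$, norm 1 on $f$, and norm 2 on both blocks of size 2.

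Their supports in $E$ lie at opposite ends. So $v_3\cdot v_6=\pm2$, a contradiction.

Thus $u(T\#J_k)=u(J_k)=3$. ∎

## References

[AK] S. Akbulut and R. Kirby, *Branched covers of surfaces in 4-manifolds*, Math. Ann. 252 (1980).

[BH1] M. Brittenham and S. Hermiller, *Unknotting number is not additive under connected sum*, arXiv:2506.24088.

[BH2] M. Brittenham and S. Hermiller, *Unknotting number and connected sums: the knots $4_1$ and $5_1$*, arXiv:2601.18757.

[DKT1] A. Dranowski, Y. Kabkov and D. Tubbenhauer, *RL unknotter, hard unknots and unknotting number*, arXiv:2603.07955.

[DKT2] A. Dranowski, Y. Kabkov and D. Tubbenhauer, *Unknotting number is strictly subadditive for the trefoil*, arXiv:2611.29233.

[Do] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987).

[Fe] P. Feller, *Gordian adjacency for torus knots*, Algebr. Geom. Topol. 14 (2014), arXiv:1301.5248.

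[GL] C. McA. Gordon and J. Luecke, *Only integral Dehn surgeries can yield reducible manifolds*, Math. Proc. Cambridge Philos. Soc. 102 (1987).

[KL] L. H. Kauffman and S. Lambropoulou, *On the classification of rational tangles*, Adv. in Appl. Math. 33 (2004).

[Ow] B. Owens, *Unknotting information from Heegaard Floer homology*, Adv. Math. 217 (2008), arXiv:math/0506485.
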